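\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[A short proof of the Sannai--Tanaka theorem]
{A short proof of the Sannai--Tanaka characterization of ordinary abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\MO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Sannai and Tanaka proved that a smooth projective variety $X$ with pseudo-effective canonical divisor is an ordinary abelian variety if $F^e_*\mathcal O_X$ is a direct sum of line bundles for infinitely many $e$. We give a short proof. Each such decomposition is a grading of $\mathcal O_X$, and these gradings supply enough infinitesimal automorphisms to identify $X$ with $\operatorname{Aut}^0_X$.
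\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a smooth projective variety $X$ of dimension $n$ over an algebraically closed field $k$ of characteristic $p>0$, with absolute Frobenius morphism $F$. For a positive integer $e$, what does the following condition say about $X$?
\begin{enumerate}
\item[$(*)_e$] The $\MO_X$-module $F^e_*\MO_X$ is a direct sum of line bundles.
\end{enumerate}

An ordinary abelian variety satisfies $(*)_e$ because of a group action. Its $e$-th relative Frobenius morphism is a torsor under $\mu_{p^e}^n$, and the line bundles are the weight spaces. We observe that, when $K_X$ is pseudo-effective, the action can be recovered from the decomposition. This leads to a short proof of the main theorem of Sannai and Tanaka \cite[Theorem~1.1]{ST}.

\begin{thm}[Theorem~\ref{main}]\label{0main}
Suppose that a smooth projective variety $X$ over $k$ has the two properties below.
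\begin{itemize}
\item The condition $(*)_e$ holds for infinitely many $e\in\mathbb Z_{>0}$.
\item The canonical divisor $K_X$ is pseudo-effective.
\end{itemize}
Then $X$ is isomorphic to an ordinary abelian variety.
\end{thm}

The earlier proofs relate $X$ to an auxiliary abelian variety, and each needs a substantial theorem to do so. The proof in \cite{ST} uses the generic vanishing theory of Hacon and Patakfalvi \cite{HP}, and the proof in \cite{ES} uses the structure theorem of Mehta and Srinivas \cite{MeSr}. We obtain the group law on $X$ directly. Apart from textbook facts, we need only the existence of the automorphism group scheme. In particular the Albanese morphism does not appear, so there is no inseparable case to treat.

\medskip

{\bf Proof of Theorem~\ref{0main}:}
Here is an outline. Suppose that $(*)_e$ holds, and put $q:=p^e$ and $G:=\Aut^0_X$.

(1) The summands of $F^e_*\MO_X$ are indexed by the group $\Gamma_e$ of $q$-torsion line bundles, which therefore has order $q^n$. They make $\MO_X$ a $\Gamma_e$-graded algebra, and the logarithmic differentials of their local generators are global forms generating $\Omega_X^1$.

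(2) Global generation of $\Omega^1_X$ bounds $G$ from above, because its tangent space then has dimension at most $n$. The grading bounds $G$ from below, because it embeds $\Spec k[\Gamma_e]$ in $G$. Together they give surjections
$$k[[t_1,\dots,t_n]]\longrightarrow \widehat{\MO}_{G,1}\longrightarrow k[\Gamma_e].$$
Counting dimensions shows that the composite has kernel $(t_1^q,\dots,t_n^q)$. As $q$ is unbounded, the first map is injective. Hence $G$ is smooth of dimension $n$, and it follows that an orbit map $G\to X$ is an isomorphism.

\medskip

{\bf Related results:}
(1) Sannai and Tanaka \cite{ST} deduce from \cite{HP} that the Albanese morphism is surjective, and prove that it is generically finite by counting torsion line bundles. They then remove its birational, inseparable and separable parts by three different arguments. We share their starting point: Lemma~\ref{summands} is contained in \cite[Lemmas~3.3 and 4.4]{ST}. We reprove it by a shortened form of their duality argument.

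(2) Ejiri and Sannai \cite{ES} prove the stronger statement that a single $e$ with $p^e>2$ is enough. We do not recover this refinement. They show that $\Omega^1_X$ is trivial, take an \'etale cover of $X$ by an abelian variety, and analyze its Galois group. The cover comes from \cite[Theorem~1]{MeSr}, whose proof goes through a lifting to characteristic zero. The use of logarithmic forms in Lemma~\ref{grading}(2) is their idea \cite[Theorem~1.3]{ES}.

(3) There are further characterizations of abelian varieties through the Albanese morphism in \cite{HPZ} and \cite[Theorem~1.4]{Ejiri}. The former relies on generic vanishing, and the treatment of $F$-split varieties in the latter makes use of Theorem~\ref{0main}. For \'etale quotients of ordinary abelian varieties, see \cite{EY} and \cite[Section~5.5]{Langer}.

(4) The dictionary between gradings and actions of diagonalizable group schemes is standard \cite[Expos\'e~I, 4.7.3]{SGA3}. On toric varieties, B\o gvad \cite{Bogvad} derives the splitting of Frobenius push-forwards from the torus action. The group schemes $\Spec k[\Gamma_e]$ also occur in the description by Li and Liu \cite{LL} of the local fundamental group scheme of an $F$-split variety. The orbit argument in Step~\ref{orbit} is modeled on the classical one for complex parallelizable manifolds \cite{Wang}. It needs $G$ to be smooth, which is automatic in characteristic zero and is the main point here.

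\section{Preliminaries}

\subsection{Notation}\label{notation}

The ground field $k$ is algebraically closed of characteristic $p>0$, and varieties are integral. From now on $X$ is a smooth projective variety of dimension $n$. Since Theorem~\ref{0main} is trivial for a point, we assume $n\geq 1$. Given $e\in\mathbb Z_{>0}$, we write
$$q:=p^e,\qquad \Gamma_e:=\{L\in\Pic(X)\mid L^q\simeq\MO_X\}.$$
A non-zero homomorphism between torsion line bundles on $X$ is an isomorphism, since some tensor power of it is a non-zero constant.

As a sheaf of rings, $F^e_*\MO_X$ is $\MO_X$. Its module structure is given by $a\cdot f=a^qf$, and it is locally free of rank $q^n$. For a line bundle $N$, the projection formula gives $F^e_*\MO_X\otimes N\simeq F^e_*(N^q)$. Since $k$ is perfect, it follows that
\begin{equation}\label{projection}
h^i(X,F^e_*\MO_X\otimes N)=h^i(X,N^q)\qquad\text{for all } i.
\end{equation}

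An abelian variety $A$ is {\em ordinary} if $A(k)$ has $q^{\dim A}$ elements killed by $q$ for one, equivalently for every, $e$. This is the same as having $q^{\dim A}$ isomorphism classes of $q$-torsion line bundles. Indeed, torsion line bundles on $A$ lie in $\Pic^0(A)$, and $A$ has the same $p$-rank as its dual \cite[Sections~8 and 15]{Mumford}.

\subsection{Automorphism group schemes}\label{aut}

We use the following existence theorem, which goes back to Grothendieck in the projective case.

\begin{thm}[{\cite[Theorem~3.7]{MO}}]\label{representable}
For a proper $k$-scheme $Y$, the functor sending a $k$-algebra $S$ to the group of $S$-automorphisms of $Y\times_k\Spec S$ is represented by a group scheme $\Aut_Y$, locally of finite type over $k$.
\end{thm}

The identity component $\Aut^0_X$ is an open subgroup scheme of finite type \cite[Expos\'e~$\mathrm{VI_A}$, 2.4]{SGA3}. It may be non-reduced. Taking $S=k[\varepsilon]/(\varepsilon^2)$ identifies its tangent space at the identity with $H^0(X,T_X)$: a vector field $v$ corresponds to the automorphism $f\mapsto f+\varepsilon v(f)$. Under this identification, for $x\in X(k)$, the differential at the identity of the orbit map
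$$a_x:\Aut^0_X\to X,\qquad g\mapsto g(x)$$
is the evaluation map $H^0(X,T_X)\to T_xX$.

\section{Basic properties}

This section turns the condition $(*)_e$ into a grading. The first task is to identify the summands.

\begin{lem}\label{summands}
Suppose that $K_X$ is pseudo-effective and that $F^e_*\MO_X=\bigoplus_{j\in J}M_j$ with line bundles $M_j$. Then $j\mapsto M_j$ is a bijection from $J$ onto $\Gamma_e$. In particular, $|\Gamma_e|=q^n$.
\end{lem}

\begin{proof}
Let $M$ be one of the $M_j$. Then $\MO_X$ is a direct summand of $F^e_*\MO_X\otimes M^{-1}$, and $\omega_X$ is a direct summand of $F^e_*\MO_X\otimes M^{-1}\otimes\omega_X$. Hence \eqref{projection} gives
$$H^0(X,M^{-q})\neq0\qquad\text{and}\qquad H^n(X,M^{-q}\otimes\omega_X^q)\neq0.$$
The second group is Serre dual to $H^0(X,M^q\otimes\omega_X^{1-q})$. So there are effective divisors $D\in|M^{-q}|$ and $D'\in|M^q\otimes\omega_X^{1-q}|$. For an ample divisor $H$ we have
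$$(D+D')\cdot H^{n-1}=(1-q)K_X\cdot H^{n-1}\leq0.$$
This forces $D=0$, that is, $M\in\Gamma_e$.

Now take any $L\in\Gamma_e$. By \eqref{projection},
$$1=h^0(X,L^{-q})=\sum_{j\in J}h^0(X,M_j\otimes L^{-1})=\#\{j\in J\mid M_j\simeq L\}.$$
Thus the map is bijective, and $|\Gamma_e|$ is the rank of $F^e_*\MO_X$.
\end{proof}

In the situation of Lemma~\ref{summands}, let $M_L\subset F^e_*\MO_X$ denote the summand isomorphic to $L\in\Gamma_e$. We regard its sections as functions on $X$. As $k$ is perfect, we obtain a decomposition of sheaves of $k$-vector spaces
\begin{equation}\label{decomposition}
\MO_X=\bigoplus_{L\in\Gamma_e}M_L.
\end{equation}

\begin{lem}\label{grading}
Under the hypotheses of Lemma~\ref{summands}:
\begin{enumerate}
\item $M_L\cdot M_{L'}\subset M_{L\otimes L'}$ for all $L,L'\in\Gamma_e$.
\item $\Omega^1_X$ is globally generated.
\end{enumerate}
\end{lem}

\begin{proof}
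(1) Multiplication is an $\MO_X$-linear map $M_L\otimes M_{L'}\to F^e_*\MO_X$. Its component in $M_{L''}$ is a homomorphism between torsion line bundles, so it vanishes unless $L''\simeq L\otimes L'$.

(2) The inclusion $M_L\subset F^e_*\MO_X$ is adjoint to a non-zero map $(F^e)^*M_L\to\MO_X$. This map is an isomorphism, because its source $L^q$ is trivial. If $u$ is a local generator of $M_L$, the map sends $(F^e)^*u$ to the function $u$. Hence $u$ is a unit.

Any other local generator has the form $a^qu$ with $a$ a unit, and $d(a^q)=0$. So the forms $du/u$ glue to a global form $\eta_L$, and $df=f\eta_L$ for every local section $f$ of $M_L$. By \eqref{decomposition}, the forms $\eta_L$ generate $\Omega_X^1$.
\end{proof}

\section{A characterization of ordinary abelian varieties}

We now apply the two parts of Lemma~\ref{grading} to the automorphism group scheme.

\begin{thm}\label{main}
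If $K_X$ is pseudo-effective and $(*)_e$ holds for infinitely many $e\in\mathbb Z_{>0}$, then $X$ is isomorphic to an ordinary abelian variety.
\end{thm}

\begin{proof}
Put $G:=\Aut^0_X$, and let $R$ be the completed local ring of $G$ at the identity.

\begin{step}\label{upper}
For every $x\in X(k)$, the evaluation map $H^0(X,T_X)\to T_xX$ is injective.
\end{step}

\begin{proof}[Proof of Step~\ref{upper}]
Let $v$ be a global vector field vanishing at $x$. For any global $1$-form $\eta$, the function $\eta(v)$ is constant and vanishes at $x$, so it is zero. Lemma~\ref{grading}(2) now gives $v=0$.
\end{proof}

\begin{step}\label{lower}
If $(*)_e$ holds, then the group algebra $k[\Gamma_e]$ is a quotient of the $k$-algebra $R$.
\end{step}

\begin{proof}[Proof of Step~\ref{lower}]
Let $S$ be a $k$-algebra. An $S$-point of $\Spec k[\Gamma_e]$ is a character $\chi:\Gamma_e\to S^\times$. For a non-empty affine open set $U\subset X$, let $\chi$ act on
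$$\MO_X(U)\otimes_kS=\bigoplus_{L\in\Gamma_e}M_L(U)\otimes_kS$$
by multiplying the $L$-th summand by $\chi(L)$. This is an $S$-algebra automorphism by Lemma~\ref{grading}(1). It determines $\chi$, since every $M_L(U)$ is non-zero. These automorphisms glue as $U$ varies and are functorial in $S$. They therefore define a morphism
$$\iota:\Spec k[\Gamma_e]\to\Aut_X$$
which is injective on $S$-points for every $S$.

Let $\mathfrak n\subset k[\Gamma_e]$ be the augmentation ideal. Since $q$ kills $\Gamma_e$, we have $(\sum c_L[L])^q=(\sum c_L)^q$ for $c_L\in k$, and so
\begin{equation}\label{nilpotent}
z^q=0\qquad\text{for all }z\in\mathfrak n.
\end{equation}
Thus $k[\Gamma_e]$ is a local Artinian ring. The only point of its spectrum is the trivial character, which $\iota$ sends to the identity. Hence $\iota$ induces a local homomorphism $R\to k[\Gamma_e]$. Taking $S=k[\varepsilon]/(\varepsilon^2)$ shows that $\iota$ is injective on tangent spaces. Dually, the maximal ideal of $R$ maps onto $\mathfrak n/\mathfrak n^2$. As $\mathfrak n$ is nilpotent, $R\to k[\Gamma_e]$ is surjective.
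\end{proof}

\begin{step}\label{smooth}
$G$ is smooth of dimension $n$.
\end{step}

\begin{proof}[Proof of Step~\ref{smooth}]
By Step~\ref{upper}, the tangent space of $G$ at the identity has dimension at most $n$. So we can fix a presentation
$$R=P/I,\qquad P:=k[[t_1,\dots,t_n]].$$
Suppose that $(*)_e$ holds. Step~\ref{lower} gives a surjection $P\to R\to k[\Gamma_e]$, which kills each $t_i^q$ by \eqref{nilpotent}. Both $P/(t_1^q,\dots,t_n^q)$ and $k[\Gamma_e]$ have dimension $q^n$ over $k$, the latter by Lemma~\ref{summands}. Hence the kernel of this surjection is exactly $(t_1^q,\dots,t_n^q)$, and
$$I\subset(t_1^q,\dots,t_n^q).$$
This holds for arbitrarily large $q$, so $I=0$. Thus $G$ is smooth of dimension $n$ at the identity, and by translation everywhere.
\end{proof}

\begin{step}\label{orbit}
$G$ is an abelian variety, and $G\simeq X$.
\end{step}

\begin{proof}[Proof of Step~\ref{orbit}]
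Let $x\in X(k)$. By Steps~\ref{upper} and \ref{smooth}, the orbit map $a_x:G\to X$ is a morphism of smooth varieties whose differential at the identity is bijective. Since $a_x$ is $G$-equivariant, it is \'etale everywhere. In particular every orbit is open. As $X$ is irreducible, there is only one orbit, so $a_x$ is surjective.

The stabilizer $G_x=a_x^{-1}(x)$ is \'etale and of finite type over $k$, hence finite. The base change of $a_x$ along itself is the projection $G\times G_x\to G$. By faithfully flat descent, $a_x$ is finite. Therefore $G$ is proper, so it is an abelian variety and in particular commutative.

It follows that an element of $G_x(k)$ fixes every point of the orbit $G(k)x=X(k)$, and so is the identity automorphism. Thus $a_x$ is finite \'etale of degree one, that is, an isomorphism.
\end{proof}

By Step~\ref{orbit}, $X$ is an abelian variety. For any $e$ satisfying $(*)_e$ we have $|\Gamma_e|=q^n$ by Lemma~\ref{summands}, so $X$ is ordinary (Subsection~\ref{notation}).
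\end{proof}

\begin{rem}
The existence of infinitely many $e$ was used only to conclude that $I=0$ in Step~\ref{smooth}. This step can fail if only $(*)_1$ is known. In characteristic two, $F$-split Igusa surfaces satisfy $(*)_1$ and have trivial canonical bundle, but they are not abelian \cite[Section~6]{ES}.
\end{rem}

\begin{rem}
The same proof works for a smooth proper variety $X$ of non-negative Kodaira dimension which satisfies $(*)_e$ for infinitely many $e$. Projectivity was needed only to get $D=0$ in Lemma~\ref{summands}. If instead $E\in|mK_X|$ with $m>0$, then $m(D+D')+(q-1)E$ is effective and linearly equivalent to zero, and again $D=0$.
\end{rem}

\end{document}
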